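\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\D{{\mathbf D}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\SS{{\mathfrak S}}
\def\MM{{\mathfrak M}}
\def\NN{{\mathfrak N}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\M{\mathrm{M}}
\def\Lie{\mathrm{Lie}}
\def\st{\mathrm{st}}
\def\bmu{\boldsymbol \mu}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Semistable reduction and $p$-torsion]
{Semistable reduction and torsion points in the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns what the $p$-torsion of an abelian variety says about
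its reduction when $p$ is the residue characteristic. Let $F$ be a complete
discretely valued field of characteristic zero, with perfect residue field
of characteristic $p>0$ and absolute ramification index $e$, and let $X$ be
an abelian variety over $F$.

For $n \ge 5$ prime to $p$, Silverberg and Zarhin proved that $X$ is
semistable exactly when $X_n$ has a subgroup $S$ such that $S$ and its
orthogonal complement are unramified (Theorem 4.5 of \cite{SZ}). This
contains the criterion of Raynaud and the criterion of \cite{semistab} on
maximal isotropic subgroups. When $n=p$, the natural replacement for
``unramified'' is {\em flat}, that is, extending to a finite flat group
scheme over the valuation ring.

In Part \ref{partone} we determine the fields over which the resulting
statement is true. Suppose $p>6e+1$. Theorem \ref{main} says that $X$ has
semistable reduction if and only if $X_p$ has a Galois submodule $S$ such
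that $S$ and $S^\perp$ are flat. No condition is imposed on the dimension of
$X$, on its polarizations, or on the field over which it becomes semistable.
Over every field $F$ with $p \le 6e+1$ the statement is false (Proposition
\ref{sharp}). For example, suppose $p \ge 11$. An abelian variety over $\Q$
is then semistable at all primes, $p$ included, if its $p$-torsion is a
subquotient of that of a semistable abelian variety, or contains a maximal
isotropic subgroup of rational points (Corollary \ref{global}). The
criterion is deduced from a result on de Rham representations of any weight
and dimension (Theorem \ref{derham}). Smaller primes are considered in
\S\ref{except}.

The main point is to exclude wild monodromy. When $\dim(X)$ is large compared
with $p$, the smallest field $L$ of semistable reduction can have degree
divisible by a high power of $p$. Flat models over $L$ are then far from
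unique. We compare two models and find that $\Gal(L/F)$ acts on the special
fiber through matrices whose entries are Laurent polynomials of small degree
in $\sigma(\varpi)/\varpi$, where $\varpi$ is a uniformizer of $L$. By
Lagrange interpolation, such a function has few zeros on the last
ramification group, unless it vanishes there identically. A nontrivial action
of that group which lifts to characteristic zero produces a function with
many zeros.

Part \ref{parttwo} is about N\'eron models. In Theorem \ref{neron} we
determine the type of reduction and the $p$-torsion of the component group
when $S$ and $S^\perp$ consist of rational points. In Theorem \ref{gap} we
apply the interpolation argument to Lie algebras. If $p \ne 2,3$ and $X$ is
not semistable, then one of the elementary divisors whose sum is the base
change conductor of \cite{Chai} is at least $1/6$. This constant is the best
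possible.

Criteria which use the whole $p$-adic Tate module are due to Grothendieck
\cite{SGA}, Coleman and Iovita \cite{CI}, and Breuil \cite{Breuil}. Criteria
at a finite level, in answer to a question of Katz, were given by Conrad
\cite{Conrad} when $L$ has small ramification, and by Bondarko
\cite{Bondarko} at a level which depends on the ramification of $L$. For
elliptic curves the role of the number $6$ is classical; see Mazur
\cite{Mazur} and Kraus \cite{Kraus}. Our treatment of tame monodromy follows
the pattern of Raynaud's bounds in \cite{Raynaud}. Lemma \ref{interp} is in
the spirit of Amice's interpolation on well distributed sets \cite{Amice}.
The integral $p$-adic Hodge theory that we need is due to Kisin, Liu, and
Bhatt and Scholze.

Two questions are not settled here. We do not treat the levels $p^r$ with
$r>1$, which are needed when $p \le 6e+1$. Also, since the method sees only
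the last ramification group, it detects the failure of semistability but does
not estimate the unipotent rank.

\section{Notation and definitions}

Throughout, $F$ is complete for a discrete valuation $v$ with
$v(F^\times)=\Z$, with valuation ring $\O_F$ and perfect residue field $k$ of
characteristic $p$. We write $v$ also for the extension to the completion $C$
of an algebraic closure of $F$, and $G_F$ for the absolute Galois group. The
valuation of a matrix is the least valuation of its entries. Except in Lemma
\ref{interp}, Definition \ref{expdef}, Proposition \ref{exponents}, Lemma
\ref{lie}, and Theorem \ref{gap}, we assume that $F$ has characteristic zero
and $p>0$, and we put $e=v(p)$.

If $X$ is an abelian variety, then $X^\ast$ is its dual and $X_p$ is the
Galois module of points killed by $p$. For a submodule $S \subseteq X_p$, let
$S^\perp \subseteq X^\ast_p$ be its annihilator under the Weil pairing. Thus
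$S^\perp$ is the Cartier dual of $X_p/S$. The letters $a$, $t$, and $u$
denote the abelian, toric, and unipotent ranks of the special fiber of the
N\'eron model, and $\Phi$ denotes its group of components.

\begin{defn}
A finite $G_F$-module is {\em flat} if it is the generic fiber of a finite
flat commutative group scheme over $\O_F$.
\end{defn}

Unramified modules are flat. So are submodules, quotients, and Cartier duals
of flat modules.

\begin{defn}
A de Rham $\Q_p$-representation $V$ of $G_F$ has {\em weights in $[0,h]$} if
the jumps of the filtration on $D_{\mathrm{dR}}(V)$ lie in $[0,h]$. (This
holds for $H^h_{\text{\'et}}$ of a smooth proper variety.) A {\em lattice} in
$V$ means a $G_F$-stable $\Z_p$-lattice. An $\F_p$-representation of $G_F$ is
{\em $h$-crystalline} if it is a quotient of a lattice in a crystalline
representation with weights in $[0,h]$.
\end{defn}

If $S$ is flat and killed by $p$, then $\Hom(S,\F_p)$ is $1$-crystalline.
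Indeed, a finite flat group scheme embeds in a $p$-divisible group
(Th\'eor\`eme 3.1.1 of \cite{BBM}), and the dual of the Tate module of a
$p$-divisible group is crystalline with weights in $[0,1]$.

When $k$ is algebraically closed and $L/F$ is a finite Galois extension, we
put
$$G=\Gal(L/F), \qquad N=[L:F].$$
We fix a uniformizer $\varpi$ of $L$, so that $v(\varpi)=1/N$. Let
$\theta : G \to k^\times$ send $\sigma$ to the residue of
$\sigma(\varpi)/\varpi$. If $L/F$ is tame, then $\theta$ generates the
character group of the cyclic group $G$. If $L/F$ is wild, let $H$ be the
last nontrivial ramification group. It is an elementary abelian $p$-group,
and its nontrivial elements are the $\sigma \ne 1$ for which
$v(\sigma(\varpi)/\varpi-1)$ is largest. Given a surjection
$\lambda : H \to \Z/p\Z$ and $1 \le \ell \le p$, let $J_\ell(\lambda)$ be the
$k[H]$-module $k[\eta]/(\eta^\ell)$ on which $\sigma$ acts as multiplication
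by $(1+\eta)^{\lambda(\sigma)}$.

\begin{defn}
For $m \ge 2$, let $\gamma(m)$ be the largest fraction in $(0,1/2]$ whose
denominator in lowest terms is $m$.
\end{defn}

We have $\gamma(2)=1/2$. For $m>2$, the value of $\gamma(m)$ is
$$\frac12-\frac1{2m}, \qquad \frac12-\frac1m, \qquad \text{or} \qquad
\frac12-\frac2m,$$
according as $m$ is odd, divisible by $4$, or twice an odd number. Hence
\begin{equation}
\label{gamma}
\gamma(6)=\frac16, \qquad \gamma(m) \ge \frac14 \ \text{ for } m \ne 6,
\qquad \gamma(m) \ge \frac12-\frac2m .
\end{equation}

\part{Semistable reduction and $p$-torsion}
\label{partone}

\section{Preliminaries}
\label{prelim}

In this section and the next, $k$ is algebraically closed. We begin with the
interpolation argument.

\begin{lem}
\label{interp}
Suppose $L/F$ is a wildly ramified finite Galois extension, $\Omega$ is a
valued field, and $z_\sigma$ $(\sigma \in G)$ are elements of $\Omega$ such
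that
\begin{equation}
\label{dist}
v(z_\sigma-z_\tau)=
v\bigl(\sigma(\varpi)/\varpi-\tau(\varpi)/\varpi\bigr)
\quad \text{whenever } \sigma \ne \tau.
\end{equation}
Suppose $f$ is a polynomial over $\Omega$ with $v(f(z_\sigma)) \ge 0$ for
every $\sigma \in G$, and let
$Z=\{\sigma \in H : v(f(z_\sigma))>0\}$. If $Z \ne H$, then
$$\deg(f) \ge [G:H]\,\#Z.$$
\end{lem}

\begin{proof}
Let $s=\#Z$; we may assume $s>0$. The number $v(z_\sigma-z_\tau)$ depends
only on $\sigma^{-1}\tau$. It has a constant value $\delta$ when
$1 \ne \sigma^{-1}\tau \in H$, and is less than $\delta$ when
$\sigma^{-1}\tau \notin H$. In the second case it depends only on the cosets
$\sigma H$ and $\tau H$, by the ultrametric inequality.

Choose $Y \subseteq G$ with exactly $s$ elements in each coset of $H$, and
with $Y \cap H=Z$. By the preceding remarks, the sum
$$c=\sum_{\tau \in Y,\ \tau \notin \sigma H} v(z_\sigma-z_\tau)$$
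is independent of $\sigma \in G$. Fix $\sigma_0 \in H \setminus Z$, and
suppose $\deg(f)<\#Y$. Lagrange's formula gives
$$f(z_{\sigma_0})=\sum_{\sigma \in Y} w_\sigma f(z_\sigma), \qquad
w_\sigma=\prod_{\tau \in Y,\ \tau \ne \sigma}
\frac{z_{\sigma_0}-z_\tau}{z_\sigma-z_\tau}.$$
The denominator of $w_\sigma$ has valuation $c+(s-1)\delta$, and the
numerator has valuation $c+s\delta-v(z_{\sigma_0}-z_\sigma)$. Therefore
$$v(w_\sigma)=\delta-v(z_{\sigma_0}-z_\sigma).$$
This is positive when $\sigma \notin H$, and is zero when $\sigma \in Z$. So
every term $w_\sigma f(z_\sigma)$ has positive valuation, which contradicts
$\sigma_0 \notin Z$.
\end{proof}

\begin{defn}
\label{expdef}
Suppose $L/F$ is a finite Galois extension and $\alpha,\beta \ge 0$ are
integers. A representation $\rho : G \to \GL_s(k)$ has {\em exponents in
$[-\alpha,\beta]$} if there exist
\begin{enumerate}
\item[(a)] a valued field $\Omega$ with residue field $k$,
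\item[(b)] units $z_\sigma \in \Omega$ which satisfy \eqref{dist} and have
residues $\theta(\sigma)$, and
\item[(c)] matrices $P_{-\alpha},\dots,P_\beta \in \M_s(\Omega)$,
\end{enumerate}
such that for each $\sigma \in G$ the matrix $\sum_j P_j z_\sigma^j$ is
integral and reduces to $\rho(\sigma)$. The $P_j$ are not required to be
integral.
\end{defn}

\begin{prop}
\label{exponents}
Suppose $\rho$ has exponents in $[-\alpha,\beta]$.
\begin{enumerate}
\item[(i)] If $L/F$ is tame, then every character occurring in $\rho$ is
$\theta^j$ for some $j$ with $-\alpha \le j \le \beta$.
\item[(ii)] If $L/F$ is wild and the restriction of $\rho$ to $H$ contains
$J_\ell(\lambda)$, then $(\ell-1)/p \le (\alpha+\beta)/N$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we may assume $\alpha+\beta<N$. The $z_\sigma$ have distinct nonzero
residues, so the $P_j$ are integral by the Vandermonde determinant. Every
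matrix coefficient of $\rho$ is thus a $k$-linear combination of
$\theta^{-\alpha},\dots,\theta^\beta$. Now (i) follows from the linear
independence of characters.

For (ii), apply $\rho(\sigma)$ to the vector $1 \in J_\ell(\lambda)$, and
then apply a linear form whose restriction to $J_\ell(\lambda)$ is the
coefficient of $\eta^{\ell-1}$. We obtain a matrix coefficient of $\rho$
whose value at $\sigma \in H$ is the binomial coefficient
$\binom{\lambda(\sigma)}{\ell-1}$. It has exactly $(\ell-1)\#H/p$ zeros on
$H$. It is the reduction of $z_\sigma^{-\alpha}f(z_\sigma)$ for a polynomial
$f$ of degree at most $\alpha+\beta$. Lemma \ref{interp} gives
$\alpha+\beta \ge (\ell-1)N/p$.
\end{proof}

We next recall some integral $p$-adic Hodge theory. Assume $p$ is odd. Let
$C^\flat$ be the tilt of $C$, with valuation $v(y)=v(y^\sharp)$, valuation
ring $R$, and Frobenius $\varphi$. The map $y \mapsto y^\sharp$ is
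multiplicative and $G_F$-equivariant, and on $R$ it is additive modulo $p$.
The subfield $k \subset R$ is fixed by $G_F$.

Given $L$ and $\varpi$, choose a compatible system of $p$-power roots of
$\varpi$. Let $L_\infty$ be the field they generate over $L$, and let
$x \in R$ be the corresponding element, so that $v(x)=1/N$. Put $W=W(k)$ and
$\SS=W[[\tilde x]] \subset W(R)$, where $\tilde x$ is the Teichm\"uller
representative of $x$. Let $E \in \SS$ be the minimal polynomial of $\varpi$
over $W$, evaluated at $\tilde x$. It is an Eisenstein polynomial of degree
$eN$. For an $\F_p$-representation $U$ of $G_F$, put
$$\D(U)=\bigl(U \otimes_{\F_p} k((x))^{\mathrm{sep}}\bigr)^{G_{L_\infty}}.$$
This is a vector space over $k((x))$. The functor $\D$ is exact, and
$\D(U) \otimes_{k((x))} C^\flat=U \otimes_{\F_p} C^\flat$.

\begin{defn}
Fix an integer $h \ge 1$. A {\em model} of $U$ is a $k[[x]]$-lattice
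$\NN \subset \D(U)$ such that
\begin{enumerate}
\item[(a)] the matrix $A$ of $\varphi$ in a basis of $\NN$ satisfies
$v(A) \ge 0$ and $v(A^{-1}) \ge -eh$, and
\item[(b)] the $R$-lattice $\NN_R=\NN \otimes_{k[[x]]} R$ in
$U \otimes C^\flat$ is stable under $G_F$.
\end{enumerate}
Its {\em special fiber} $\overline\NN=\NN/x\NN=\NN_R \otimes_R k$ is a
$k$-linear representation of $G_F$.
\end{defn}

\begin{rem}
\label{subquot}
Suppose $0 \to U' \to U \to U'' \to 0$ is exact and $\NN$ is a model of $U$.
Let $\NN'=\NN \cap \D(U')$, and let $\NN''$ be the image of $\NN$ in
$\D(U'')$. Then $0 \to \NN' \to \NN \to \NN'' \to 0$ is an exact sequence of
free modules. Condition (a) passes to the diagonal blocks of a block
triangular matrix. Condition (b) holds because
$\NN'_R=\NN_R \cap (U' \otimes C^\flat)$. So $\NN'$ and $\NN''$ are models,
and the three special fibers form an exact sequence of representations.
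\end{rem}

By the $p$-adic monodromy theorem \cite{Berger}, a de Rham representation $V$
becomes semistable over a finite extension of $F$. Since $k$ is algebraically
closed there is a smallest such extension $L$. It is Galois, and $G$ acts
faithfully and $W[1/p]$-linearly on $D_{\st,L}(V)$.

\begin{thm}[Kisin, Liu]
\label{kisinliu}
Suppose $T$ is a lattice in a de Rham representation $V$ with weights in
$[0,h]$, and $L$ is as above. Let $\MM \subset T \otimes W(C^\flat)$ be the
Breuil--Kisin module over $\SS$ of the restriction of $T$ to $G_L$. Then:
\begin{enumerate}
\item[(i)] $\MM \otimes_\SS W(R)$ is stable under $G_F$, and $\MM/p\MM$ is a
model of $T/pT$;
\item[(ii)] the resulting action of $G_F$ on the free $W$-module
$D=\MM/\tilde x\MM$ factors through $G$, and the Frobenius twist of $D[1/p]$
is isomorphic to $D_{\st,L}(V)$ as a representation of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
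The module $\MM$ and the bound on its height are in \cite{Kisin}. Stability
under $G_F$ follows from the independence of $\MM \otimes_\SS W(R)$ of the
uniformizer and its roots, which is the main result of \cite{Liu2}. For (ii)
see \cite{Liu1}. An account is given in \S4.6 and Appendix F of \cite{EG}.
\end{proof}

\begin{thm}[Bhatt--Scholze]
\label{bs}
Suppose $T_0$ is a lattice in a crystalline representation of $G_F$. Then
there is a prismatic $F$-crystal $\E$ on $\O_F$ with an isomorphism
$$\E(W(R)) \otimes_{W(R)} W(C^\flat) \cong T_0 \otimes W(C^\flat)$$
which respects $\varphi$ and $G_F$. The value of $\E$ on the prism
$(\SS,(E))$ is the Breuil--Kisin module of the restriction of $T_0$ to $G_L$.
\end{thm}

\begin{proof}
See Theorem 5.6 and \S7 of \cite{BS}.
\end{proof}

\begin{thm}
\label{abvar}
Suppose $X$ is an abelian variety over $F$, and let
$V=\Hom(T_p(X),\Q_p)$. Then $V$ is de Rham with weights in $[0,1]$. It is
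semistable over a finite extension $L$ if and only if $X$ has semistable
reduction over $L$. For such an $L$ which is Galois over $F$, the character
of $G$ on $D_{\st,L}(V)$ takes values in $\Z$.
\end{thm}

\begin{proof}
See \cite{CI} and \cite{Breuil}. For the last statement, Raynaud's
uniformization gives a $G$-stable filtration of $D_{\st,L}(V)$. Its graded
pieces come from two $\Z[G]$-lattices and from the Dieudonn\'e module of an
abelian variety over $k$ on which $G$ acts. Traces on each of these are
integers.
\end{proof}

\section{Wild monodromy of de Rham representations}

Fix $h \ge 1$, and put
$$\eps=\frac{eh}{p-1}.$$

\begin{lem}
\label{reference}
Suppose $p$ is odd, $L/F$ is a finite Galois extension, and $U$ is
$h$-crystalline. Then $U$ has a model $\NN_0$ with a basis whose elements are
fixed by $G_F$ modulo $x^N\NN_{0,R}$.
\end{lem}

\begin{proof}
Write $U$ as a quotient of a crystalline lattice $T_0$ with weights in
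$[0,h]$, and let $\E$ be the crystal of Theorem \ref{bs}. Put
$$\SS'=\SS/(\tilde x^N), \qquad W'=W(R)/(\tilde x^N).$$
These are $\delta$-rings, because $\delta(\tilde x^N)=0$, and they are
$p$-complete and $p$-torsion free. In each of them $E$ is $p$ times a unit.
So $(\SS',(p))$ and $(W',(p))$ are objects of the prismatic site of $\O_F$.
The structure map $\O_F \to \SS'/p\SS'=\O_L/\varpi^N\O_L$ factors through
$k$. We therefore have morphisms of prisms over $\O_F$
$$(W,(p)) \longrightarrow (\SS',(p)) \longrightarrow (W',(p)).$$
The group $G_F$ acts on the third prism and fixes the composite morphism.

By the crystal property, a basis of $\E(W)$ gives a basis of $\E(\SS')$ whose
image in $\E(W')$ is fixed by $G_F$. Lift it to a basis of $\E(\SS)$, and
reduce modulo $p$. This proves the lemma for $T_0/pT_0$. For $U$, take the
image model of Remark \ref{subquot}. The images of the basis elements
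generate it, so some of them form a basis.
\end{proof}

\begin{prop}
\label{compare}
Suppose $p-1>2eh$, $L/F$ is a finite Galois extension, $U$ is
$h$-crystalline, and $\NN$ is a model of $U$ such that $G_L$ acts trivially
on $\overline\NN$. Let $n=\lfloor \eps N \rfloor$. Then:
\begin{enumerate}
\item[(i)] $\overline\NN$ has exponents in $[-n,n]$;
\item[(ii)] if $h=1$ and $U$ is a direct sum of copies of $\F_p$
(respectively, of $\F_p(-1)$), then $\overline\NN$ has exponents in $[0,n]$
(respectively, in $[-n,0]$).
\end{enumerate}
\end{prop}

\begin{proof}
Lift each $\sigma \in G$ to $G_F$, and put $z_\sigma=\sigma(x)/x$. This is a
unit of $R$ with $z_\sigma^\sharp=\sigma(\varpi)/\varpi$. For $\sigma \ne 1$
we have
$$v(\sigma(\varpi)/\varpi-1) \le e/(p-1)<e$$
by the usual bound on ramification numbers (Chapter IV, \S2, Exercise 3 of
\cite{Serre}). As $\sharp$ is additive modulo $p$, the $z_\sigma$ satisfy
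\eqref{dist}, and their residues are $\theta(\sigma)$.

Let $\mathbf b_0$ be the basis given by Lemma \ref{reference} and let
$\mathbf b$ be a basis of $\NN$, both written as rows. Write
$$\mathbf b=\mathbf b_0B, \qquad \varphi(\mathbf b)=\mathbf bA, \qquad
\varphi(\mathbf b_0)=\mathbf b_0A_0,$$
where $B$ is an invertible matrix over $k((x))$. Then
\begin{equation}
\label{frob}
\varphi(B)=A_0^{-1}BA, \qquad \varphi(B^{-1})=A^{-1}B^{-1}A_0.
\end{equation}
The first equation gives $p\,v(B) \ge v(B)-eh$, that is, $v(B) \ge -\eps$.
The second gives $v(B^{-1}) \ge -\eps$. Both valuations lie in
$\frac1N\Z$, so with $\alpha=\beta=n$ we have
$$v(B) \ge -\alpha/N, \qquad v(B^{-1}) \ge -\beta/N.$$

In the situation of (ii), take $T_0$ to be a sum of copies of $\Z_p$ or of
$\Z_p(-1)$, with $T_0/pT_0=U$. In the first case $v(A_0^{-1})=0$, and
\eqref{frob} allows us to take $\alpha=0$. In the second case $v(A_0)=e$, and
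we may take $\beta=0$.

Now write $\sigma(\mathbf b_0)=\mathbf b_0C_\sigma$ and
$\sigma(\mathbf b)=\mathbf bQ_\sigma$. The matrix $Q_\sigma$ is integral, and
its reduction is the matrix of $\sigma$ on $\overline\NN$. We have
$Q_\sigma=B^{-1}C_\sigma\,\sigma(B)$, and $v(C_\sigma-1) \ge 1$ by Lemma
\ref{reference}. Hence
$$v\bigl(Q_\sigma-B^{-1}\sigma(B)\bigr) \ge 1-2\eps>0.$$
Expand $B=\sum_{j \ge -\alpha} B_jx^j$ with matrices $B_j$ over $k$. Then
$$B^{-1}\sigma(B)=\sum_{j \ge -\alpha} P_jz_\sigma^j, \qquad
P_j=B^{-1}B_jx^j.$$
Since $v(P_j)>0$ for $j>\beta$, the sum over $-\alpha \le j \le \beta$ is
integral and has the same reduction as $Q_\sigma$.
\end{proof}

\begin{thm}
\label{derham}
Suppose $T$ is a lattice in a de Rham representation $V$ of $G_F$ with
weights in $[0,h]$, and $L$ is the smallest extension over which $V$ is
semistable. Suppose $T/pT$ has a $G_F$-stable filtration with $r \ge 1$
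graded pieces, each of which is $h$-crystalline, and
$$p-1>r(2eh+1).$$
Then:
\begin{enumerate}
\item[(i)] $L/F$ is tamely ramified;
\item[(ii)] if the character of $G$ on $D_{\st,L}(V)$ is rational, and a
character of $G$ of order $m>1$ occurs in it, then $\gamma(m) \le \eps$;
\item[(iii)] if that character is rational and also $p-1>6eh$, then $V$ is
semistable.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis implies that $p$ is odd and $2\eps<1$. Let $\MM$ and $D$ be as
in Theorem \ref{kisinliu}. The group $G$ acts faithfully on $D$, and $D/pD$
is the special fiber of the model $\MM/p\MM$. By Remark \ref{subquot}, $D/pD$
has a $G$-stable filtration with $r$ graded pieces, which are the special
fibers of models of $h$-crystalline representations. By Proposition
\ref{compare}, each has exponents in $[-n,n]$, where
$n=\lfloor \eps N \rfloor$.

Suppose $L/F$ is wild. The algebra $W[1/p][H]$ is the product of $W[1/p]$ and
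of copies of the field $W[1/p](\zeta_p)$, one for each subgroup of index $p$
in $H$. Since $H$ acts nontrivially on $D$, one of these copies has a nonzero
isotypic component in $D[1/p]$. Let $D'$ be the intersection of that
component with $D$. Then $D'$ is a nonzero free $W[\zeta_p]$-module, on which
$\sigma \in H$ acts as $\zeta_p^{\lambda(\sigma)}$ for a surjection
$\lambda : H \to \Z/p\Z$. As $D/D'$ is torsion free, $D'/pD'$ embeds in
$D/pD$. Therefore $D/pD$ contains
$$W[\zeta_p]/(p) \cong J_{p-1}(\lambda).$$
Intersect this submodule with the filtration. Every nonzero subquotient of
$J_{p-1}(\lambda)$ is isomorphic to some $J_\ell(\lambda)$. So one of the $r$
graded pieces of $D/pD$ contains $J_\ell(\lambda)$ with $\ell \ge (p-1)/r$.
By Proposition \ref{exponents}ii,
$$\ell-1 \le 2p\eps=2eh+2\eps<2eh+1.$$
Thus $\ell \le 2eh+1$ and $p-1 \le r(2eh+1)$. This contradiction proves (i).

Now $G$ is cyclic of order prime to $p$, so its characters on $D$ are the
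Teichm\"uller lifts of its characters on $D/pD$. By Proposition
\ref{exponents}i, these have the form $\theta^j$ with $|j|/N \le \eps$. Under
the hypotheses of (ii), all the characters of order $m$ occur. One of them is
$\theta^{N\gamma(m)}$, so $\gamma(m)$ is within $\eps$ of an integer. This
proves (ii). Finally, if $\eps<1/6$ then (ii) and \eqref{gamma} show that $G$
acts trivially on $D$, so $L=F$.
\end{proof}

\begin{rem}
Some bound on $r$ is necessary. Let $T=\Z_p[\zeta_p]$, with $G_F$ acting
through a character of order $p$. Then $V$ is wildly ramified, and $T/pT$ has
a filtration with $p-1$ trivial graded pieces.
\end{rem}

\section{Criteria for semistable reduction}

\begin{thm}
\label{main}
Suppose $X$ is an abelian variety over $F$, and $p>6e+1$. Then the following
are equivalent:
\begin{enumerate}
\item[(i)] $X$ has semistable reduction;
\item[(ii)] there is a $G_F$-submodule $S$ of $X_p$ such that $S$ and
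$S^\perp$ are flat.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $X$ is semistable. Raynaud's uniformization (Chapter III of
\cite{FC}) gives an exact sequence
\begin{equation}
\label{unif}
0 \to \widetilde X_p \to X_p \to \Lambda/p\Lambda \to 0.
\end{equation}
Here $\widetilde X$ is an extension of an abelian scheme over $\O_F$ by a
torus, and $\Lambda$ is an unramified lattice of rank $t$. The outer terms
are flat, so (ii) holds with $S=\widetilde X_p$.

Suppose (ii) holds. Flatness is preserved by passage to the completion of the
maximal unramified extension of $F$, and semistability can be tested there.
So we may assume $k$ is algebraically closed. Let $T=\Hom(T_p(X),\Z_p)$. Then
$T/pT$ is an extension of $\Hom(S,\F_p)$ by $\Hom(X_p/S,\F_p)$, and both are
$1$-crystalline. We have $p-1>6e \ge 2(2e+1)$. Now apply Theorem
\ref{derham}iii with $r=2$ and $h=1$, and Theorem \ref{abvar}.
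\end{proof}

\begin{cor}
\label{local}
Suppose $X$ is an abelian variety over $F$, $p>6e+1$, and either
\begin{enumerate}
\item[(a)] $X_p$ is a subquotient of $Y_p$ for some abelian variety $Y$ over
$F$ with semistable reduction, or
\item[(b)] $X$ has a polarization $\psi$ over $F$, and $X(F)$ contains a
subgroup of $X_p$ which is maximal isotropic for the pairing induced by
$\psi$.
\end{enumerate}
Then $X$ has semistable reduction.
\end{cor}

\begin{proof}
Condition (ii) of Theorem \ref{main} says that $X_p$ is an extension of one
flat module by another. This property passes to subquotients, which settles
(a). In case (b), let $S$ be the given subgroup. It contains
$X_p \cap \ker\psi$, and $(\#S)^2=\#X_p \cdot \#(X_p \cap \ker\psi)$. So the
inclusion $\psi(S) \subseteq S^\perp$ is an equality. Thus $G_F$ acts
trivially on $S$ and on $S^\perp$, and Theorem \ref{main} applies.
\end{proof}

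\begin{cor}
\label{global}
Suppose $K$ is a number field, and $p$ is a prime such that $p>6e_w+1$ for
the ramification index $e_w$ of each place $w$ above $p$. Suppose $X$ is an
abelian variety over $K$, and either
\begin{enumerate}
\item[(a)] $X_p$ is a subquotient of $Y_p$ for some everywhere semistable
abelian variety $Y$ over $K$, or
\item[(b)] $X(K)$ contains a subgroup of $X_p$ which is maximal isotropic for
some polarization defined over $K$.
\end{enumerate}
Then $X$ has semistable reduction at every finite place of $K$.
\end{cor}

\begin{proof}
Above $p$, use Corollary \ref{local}. At the other places, use Theorem 4.4 of
\cite{SZ} in case (a) and Theorem 4.6 of \cite{SZ} in case (b).
\end{proof}

The bound in Theorem \ref{main} cannot be improved for any field.

\begin{prop}
\label{sharp}
Suppose $p \le 6e+1$. Then there is an elliptic curve $X$ over $F$ with
additive reduction such that $X_p$ is flat.
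\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer of $F$. If $p=2$, take the twist by $\sqrt\pi$ of
a curve with good reduction; twisting does not change $X_2$.

For odd $p$ we exhibit a curve over $F$ and check flatness over the
completion of the maximal unramified extension. This suffices, since the
maximal finite flat model descends. Let $\theta_m$ be the character of inertia
given by its action on $\pi^{1/m}$. The character of $\bmu_p$ is
$\theta_{p-1}^e$. By \S3.4 of \cite{Raynaud}, the $\F_p$-line with character
$\theta_{p-1}^i$ and the $\F_{p^2}$-line with character
$\theta_{p^2-1}^{i+pj}$ are flat when $0 \le i,j \le e$.

If $p=3$, twist by $\sqrt\pi$ the canonical lift of an ordinary curve over
$\F_3$. On inertia, $X_3$ is a sum of two powers of $\theta_2$, so it is
flat.

If $p \ge 5$, consider the curves $y^2=x^3+\pi$ and $y^2=x^3+\pi^5$. They
have additive reduction, and on inertia they are the twists of $y^2=x^3+1$ by
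the two characters of order $6$. Suppose $p \equiv 1 \pmod 6$, and put
$i=(p-1)/6$. Then $i \le e$, and for one of the two curves $X_p$ is the sum
of $\theta_{p-1}^i$ and $\theta_{p-1}^{e-i}$. Suppose $p \equiv 5 \pmod 6$,
and put $j=(p+1)/6$. Then $j \le e$, and for one of the two curves $X_p$ is
an $\F_{p^2}$-line whose character is $\theta_{p^2-1}$ raised to the power
$$e+(p^2-1)/6=(e-j)+pj.$$
In both cases $X_p$ is flat.
\end{proof}

\section{Exceptional $p$}
\label{except}

When $S$ and $S^\perp$ are unramified, the method also applies to smaller
primes. It bounds the degree of the field of semistable reduction
independently of the dimension.

\begin{thm}
\label{small}
Suppose $k$ is algebraically closed, $p>2e+3$, $X$ is an abelian variety over
$F$, and $S$ is a subgroup of $X_p$ such that $G_F$ acts trivially on $S$ and
on $S^\perp$. Then $X$ has semistable reduction over a tame extension whose
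degree divides the least common multiple of the finitely many $m \ge 2$ with
$\gamma(m) \le e/(p-1)$. If in addition $p>4e+1$, then $X$ has semistable
reduction over the extension of $F$ of degree $6$.
\end{thm}

\begin{proof}
Take $h=1$ and $T=\Hom(T_p(X),\Z_p)$. One graded piece of $T/pT$ is a sum of
copies of $\F_p$, and the other is a sum of copies of $\F_p(-1)$. Repeat the
proof of Theorem \ref{derham}, using Proposition \ref{compare}ii. If $L/F$
were wild, we would obtain $\ell \ge (p-1)/2$ with
$$\ell-1 \le p\eps=e+\eps<e+1.$$
This would give $p-1 \le 2(e+1)$. So $L/F$ is tame. As before, each
nontrivial character in the faithful representation $D$ has an order $m$ with
$\gamma(m) \le \eps$. Since $\eps<1/2$, there are only finitely many such $m$
by \eqref{gamma}. If $p>4e+1$, then $\eps<1/4$, and only $m=6$ is possible.
\end{proof}

\part{N\'eron models}
\label{parttwo}

\section{Preliminaries}

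From now on $k$ is algebraically closed. Suppose $X$ is an abelian variety
over $F$, and let $L$ be the smallest extension over which it has semistable
reduction. Let $\mathcal X$ and $\mathcal X_L$ be the N\'eron models over
$\O_F$ and $\O_L$. The group $G$ acts faithfully on the identity component of
the special fiber of $\mathcal X_L$, which is a semiabelian variety (see \S4
of \cite{SGA}). There is a $G$-equivariant inclusion of lattices
$$\Lie(\mathcal X) \otimes_{\O_F} \O_L \subseteq \Lie(\mathcal X_L).$$

\begin{defn}
Let $c_{\max}(X)$ be the least valuation of an element of $\O_L$ which kills
the cokernel of this inclusion.
\end{defn}

Thus $c_{\max}(X)$ is the largest of the elementary divisors of \cite{Chai}.
It is zero when $X$ is semistable.

\begin{lem}
\label{lie}
Suppose $B$ is a nonzero semiabelian variety over $k$ with an action of
$\Z[\zeta_m]$. Then there is a nonzero stable semiabelian subvariety $B'$
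such that $\Lie(B')$ is a quotient of a free
$(\Z[\zeta_m] \otimes k)$-module of $k$-dimension at most $2\dim(B')$.
\end{lem}

\begin{proof}
If the maximal torus of $B$ is nonzero, call it $B'$. Its Lie algebra is
obtained by tensoring its cocharacter group with $k$, and that group is
projective over $\Z[\zeta_m]$. Otherwise let $B'=B$. Then $\Lie(B')$ is a
quotient of the first de Rham homology group. The characteristic polynomial
of $\zeta_m$ on $B'$ is a power of the cyclotomic polynomial. If $p=0$, this
shows that the de Rham homology is free. If $p>0$, it shows that the
crystalline homology is free over $\Z[\zeta_m] \otimes W(k)$, which is a
product of discrete valuation rings. Now reduce modulo $p$.
\end{proof}

\section{Component groups and Lie algebras}

\begin{thm}
\label{neron}
Suppose $p>6e+1$, $X$ is a $d$-dimensional abelian variety over $F$, and $S$
is a subgroup of $X_p$ such that $G_F$ acts trivially on $S$ and on
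$S^\perp$. Then:
\begin{enumerate}
\item[(i)] $u=0$, and the abelian part of the reduction is ordinary;
\item[(ii)] $X_p \cong (\Z/p\Z)^d \oplus \bmu_p^d$ and $S=X_p(F)$;
\item[(iii)] $\Phi[p] \cong (\Z/p\Z)^t$.
\end{enumerate}
In particular, $X$ has good reduction if and only if $p$ does not divide
$\#\Phi$.
\end{thm}

\begin{proof}
By Theorem \ref{main} we have $u=0$, so \eqref{unif} is available. Since
$e<p-1$, the modules $\Z/p\Z$ and $\bmu_p$ are not isomorphic, and finite
flat models are unique \cite{Raynaud}. The composition factors of $X_p$ are
$\Z/p\Z$ (in $S$) and $\bmu_p$ (in $X_p/S$). So the group scheme
$\widetilde X[p]$ is a successive extension of copies of $\Z/p\Z$ and
$\bmu_p$. This proves (i), and shows that the identity component of
$\widetilde X[p]$ is $\bmu_p^d$.

By \eqref{unif}, all the composition factors of $X_p/\bmu_p^d$ are trivial.
Hence $\#S=p^d$ and $S \cap \bmu_p^d=0$, which gives (ii). The kernel of
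$S \to \Phi$ is $S \cap \widetilde X_p$, and has order at most $p^a$. So
$\#\Phi[p] \ge p^{d-a}=p^t$. As $X$ is semistable, $\Phi$ is generated by $t$
elements (\S11 of \cite{SGA}). This proves (iii).
\end{proof}

In the last result, $F$ may have any characteristic. For tamely ramified $X$
it can also be read off from the description of the jumps in
\cite{Edixhoven} and \cite{HN}.

\begin{thm}
\label{gap}
Suppose the residue characteristic $p \ge 0$ of $F$ is not $2$ or $3$, and
$X$ is an abelian variety over $F$. Then:
\begin{enumerate}
\item[(i)] $X$ has semistable reduction if and only if $c_{\max}(X)<1/6$;
\item[(ii)] if $L/F$ is wildly ramified, then
$c_{\max}(X) \ge (p-3)/(2p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $c_{\max}(X)=n/N$. Let $\mathbf b_0$ be a basis of $\Lie(\mathcal X)$,
and let $\mathbf b_0A$ be a basis of $\Lie(\mathcal X_L)$. Then
$v(A) \ge -n/N$ and $v(A^{-1}) \ge 0$. Since $L/F$ is totally ramified, there
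are matrices $A_j$ over $\O_F$ such that $A-\sum_{j=-n}^0 A_j\varpi^j$ has
positive valuation. The matrix of $\sigma \in G$ in the basis $\mathbf b_0A$
is $A^{-1}\sigma(A)$. It is integral, and has the same reduction as
$$\sum_{j=-n}^0 A^{-1}A_j\varpi^j
\bigl(\sigma(\varpi)/\varpi\bigr)^j.$$
So if $X_0$ is the identity component of the special fiber of $\mathcal X_L$,
then $\Lie(X_0)$ has exponents in $[-n,0]$.

Suppose $L/F$ is wild. As $H$ acts nontrivially on $X_0$, a suitable multiple
of an idempotent of $\Q[H]$ cuts out a nonzero semiabelian subvariety $B$
with an action of $\Z[\zeta_p]$, on which $\sigma \in H$ acts as
$\zeta_p^{\lambda(\sigma)}$ for a surjection $\lambda$. Let $B'$ be as in
Lemma \ref{lie}. Then $\Lie(B')$ is a sum of at most $2\dim(B')/(p-1)$ cyclic
modules over $k[\eta]/(\eta^{p-1})$. One of them is $J_\ell(\lambda)$ with
$\ell \ge (p-1)/2$. Proposition \ref{exponents}ii now gives (ii). Note that
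$(p-3)/(2p) \ge 1/5$.

Suppose $L/F$ is tame and $L \ne F$. We must show that $n/N \ge 1/6$, and we
may assume $n<N$. In the same way we find $m \ge 2$ and a subvariety $B'$ as
in Lemma \ref{lie}, on which a generator of $G$ acts as $\zeta_m$. By that
lemma, at least half of the characters of $G$ of order $m$ occur in
$\Lie(B')$. By Proposition \ref{exponents}i, they have the form $\theta^{-j}$
with $0 \le j \le n$. So at least half of the fractions in $(0,1)$ with exact
denominator $m$ are at most $n/N$. Therefore $n/N \ge \gamma(m) \ge 1/6$.
\end{proof}

The constant $1/6$ is attained by the elliptic curve $y^2=x^3+\pi$, where
$\pi$ is a uniformizer of $F$.

\end{document}
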